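\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Tight shearlet frames cannot have compact support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a cone-adapted shearlet system in $L^2(\R^2)$ with finitely many compactly supported generators is never a tight frame, and that two such systems are never dual frames. The generators need no regularity, the sampling constants are arbitrary, and the elements along the boundary of the cones may be modified. The proof tests the reproducing formula on small balls in frequency and counts lattice points. This produces a one-dimensional identity that analytic functions cannot satisfy. For regular shearlet systems we reach the same conclusion when one of the two generating families has traces on horizontal lines.
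\end{abstract}

{\hypersetup{linkcolor=black}\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

The shearlets generated by $\psi\in L^2(\R^2)$ are the functions
\[
\psi_{j,k,\gamma}(x)=2^{3j/4}\,\psi\big(2^jx_1+k2^{j/2}x_2-\gamma_1,\ 2^{j/2}x_2-\gamma_2\big),\qquad \gamma\in c_1\Z\times c_2\Z .
\]
When $j$ and $k$ run over $\Z$ they form the \emph{regular} shearlet system. In applications one keeps only $j\ge0$ and $|k|\le\lceil 2^{j/2}\rceil$, which accounts for the frequency cone $|\xi_2|<|\xi_1|$. One then adds a second family with the variables exchanged, and the translates of a low-pass function. The result is a \emph{cone-adapted} system.

Two kinds of cone-adapted frames are known. Band-limited generators give Parseval frames, after a correction of the elements that lie on the diagonals (see \cite{GKL}, \cite{GL}). Compactly supported generators give frames \cite{KKL} which provide optimally sparse approximations of cartoon-like images \cite{KL}, but these constructions yield neither tightness nor a dual of the same form. For wavelets, compact support is compatible even with orthonormality \cite{Daubechies}. Whether it is compatible with tightness for shearlets has, to our knowledge, been open since \cite{KKL}; see also \cite{KLL} and \cite{KLdual}.

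\

We answer this question in the negative. Our main result, Theorem \ref{theo:main}, says that in a pair of dual cone-adapted shearlet frames the generators of a cone cannot all have compact support. It applies to any finite number of $L^2$ generators, to all sampling constants, and to a class of anisotropic scalings that contains the usual parabolic ones. It also allows corrections along the diagonals, so the obstruction is not caused by the way in which the two cones are joined. Corollary \ref{cor:gap} adds that, for a given size of the supports, the ratio of the frame bounds stays away from $1$. The regular system is treated in Theorem \ref{theo:regular}. There we do need a mild hypothesis on one of the two families, which holds for instance for continuous functions and for functions of bounded variation.

\

The proof has two steps. The first one follows the method by which Barbieri, Hern\'andez and Mayeli \cite{BHM}, building on Chui and Shi \cite{ChuiShi}, bound Calder\'on sums: one tests a frame on normalized indicators of small balls in frequency, and controls the unwanted terms by counting lattice points. We use it to isolate one cone. We then look at that cone so close to the line $x_2=0$ that all the shears of a given scale act in the same way. What remains is a one-dimensional system of wavelet type which, because the number of shears grows with the scale, reproduces the Fourier multiplier $|\xi|$ instead of the identity.

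The second step, Proposition \ref{prop:line}, shows that this is impossible. The coarse scales of the one-dimensional system give matrices of bounded rank, while the fine scales give analytic matrices. Bounds on the rank persist under analytic continuation, and this conflicts with the fact that $|\xi|$ has two different analytic branches.

\

Earlier work is related to ours as follows.

In \cite{Houska} it is proved that shearlet scaling functions with certain natural properties do not exist. This is the closest negative result that we know of. It rules out a method of construction, whereas we assume no multiresolution structure.

In \cite{Grohs} tight frames are studied for continuous shearlet parameters, and in \cite{HKS} tight systems with compact support are obtained from adaptive filter banks. In \cite{KLdual} the definition of a compactly supported shearlet system is changed so that a dual has a closed form. None of these is a discrete system of the form above with finitely many fixed generators.

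In \cite{HLW} dual frames made of lattice translates are characterized by equations in frequency. Our Lemma \ref{lem:test} is a form of the necessity of these equations and is not new. We include a short proof, which is a polarized version of the argument in \cite{BHM}. Some hypothesis of counting type is indispensable there, as shown in \cite{vVV}.

In \cite{Lemarie} and \cite{Auscher} the coarse scales of well-behaved orthonormal wavelets are shown to have finite multiplicity. Our Lemma \ref{lem:rank} is in the same spirit, and its proof imitates the consistency equation for multiplicity functions of \cite{BMM}, with singular values in place of dimensions.

\paragraph{Keywords:} Shearlets; tight frames; dual frames; compact support; Calder\'on sum.

\section{Preliminaries}

We write $\wh f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$. Lattices have full rank, $|\Gamma|$ is the covolume of $\Gamma$, and $\Ball(\xi,r)$ is a Euclidean ball. Two systems $\{\sigma_\iota\}$ and $\{\wt\sigma_\iota\}$ are \emph{dual frames} if both are Bessel and
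\[
\langle f,h\rangle=\sum_\iota\langle f,\sigma_\iota\rangle\langle\wt\sigma_\iota,h\rangle\qquad\forall\ f,h\in L^2(\R^2).
\]
A tight frame is dual to a multiple of itself.

\subsection{The reproducing formula on small balls}

Let $\PP$ be a countable set. For $P\in\PP$ let $\Gamma_P\subset\R^2$ be a lattice with dual lattice $\Lambda_P$, and let $\varphi_P,\wt\varphi_P\in L^2(\R^2)$. We consider the systems
\begin{equation}\label{eq:gsi}
\{\varphi_P(\cdot-\gamma)\}_{P\in\PP,\gamma\in\Gamma_P},\qquad \{\wt\varphi_P(\cdot-\gamma)\}_{P\in\PP,\gamma\in\Gamma_P},
\end{equation}
and we call each $P$ a \emph{family}. Put $F_P=|\Gamma_P|^{-1/2}\wh{\varphi_P}$, and define $\wt F_P$ likewise. If $\wh f$ and $\wh h$ are bounded and compactly supported, periodization and Parseval's identity give
\begin{multline}\label{eq:period}
\sum_{\gamma\in\Gamma_P}\langle f,\varphi_P(\cdot-\gamma)\rangle\langle\wt\varphi_P(\cdot-\gamma),h\rangle\\
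=\sum_{\lambda\in\Lambda_P}\int_{\R^2}\wh f(\xi)\,\ol{F_P(\xi)}\,\wt F_P(\xi+\lambda)\,\ol{\wh h(\xi+\lambda)}\,d\xi .
\end{multline}

\begin{lemma}\label{lem:test}
i. If the first system in (\ref{eq:gsi}) is Bessel with bound $B$, then for a.e.\ $\xi$
\[
\sum_{P\in\PP}|F_P(\xi)|^2\le B,\qquad\text{and}\qquad\sum_{\lambda\in\Lambda_P}|F_P(\xi+\lambda)|^2\le B\quad\forall\ P\in\PP .
\]
ii. Let the systems (\ref{eq:gsi}) be dual frames. Let $\PP_0\subset\PP_1\subset\dots$ exhaust $\PP$, with each set $\bigcup_{P\in\PP_M}\Lambda_P$ locally finite, and put
\[
R_M=\sum_{P\notin\PP_M}\sharp\big(\Lambda_P\cap\Ball(0,1)\big)\,|F_P|^2 .
\]
If $R_0$ is locally integrable outside a closed null set, then for every $\alpha\in\R^2$
\begin{equation}\label{eq:talpha}
t_\alpha(\xi):=\sum_{P:\ \alpha\in\Lambda_P}\ol{F_P(\xi)}\,\wt F_P(\xi+\alpha)=\delta_{\alpha,0}\qquad\text{a.e. }\xi\in\R^2 .
\end{equation}
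\end{lemma}

\begin{proof}
Let $f^{\xi_0}_r$ have Fourier transform $|\Ball(0,r)|^{-1/2}\one_{\Ball(\xi_0,r)}$.

$i.$ Use (\ref{eq:period}) with $\wt\varphi_P=\varphi_P$ and $f=h=f^{\xi_0}_r$, for finitely many $P$. For small $r$ only $\lambda=0$ contributes, so the mean of $\sum_P|F_P|^2$ over $\Ball(\xi_0,r)$ is at most $B$. Lebesgue's differentiation theorem gives the first inequality. The second is the classical Bessel criterion for the translates of one function along one lattice.

$ii.$ Let $B$ be a Bessel bound for both systems. By $i.$ the series (\ref{eq:talpha}) converges absolutely, and it is bounded by $B$. Let $t^M_\alpha$ be its part over $\PP_M$. Take $f=f_r^{\xi_0}$ and $h=f_r^{\xi_0+\alpha}$. For small $r$ we have $\langle f,h\rangle=\delta_{\alpha,0}$, and for $P\in\PP_M$ only $\lambda=\alpha$ can contribute to (\ref{eq:period}). These families therefore add up to the mean of $t_\alpha^M$ over $\Ball(\xi_0,r)$.

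For $r<\frac12$, a coset of $\Lambda_P$ has at most $\sharp(\Lambda_P\cap\Ball(0,1))$ points in $\Ball(\xi_0,r)$. So (\ref{eq:period}) and the Cauchy--Schwarz inequality bound $\sum_{P\notin\PP_M}\sum_\gamma|\langle f,\varphi_P(\cdot-\gamma)\rangle|^2$ by the mean of $R_M$ over $\Ball(\xi_0,r)$. Using the Bessel inequality for $h$ and letting $r\to0$, we get
\[
|\delta_{\alpha,0}-t^M_\alpha(\xi_0)|^2\le B\,R_M(\xi_0)\qquad\text{a.e. }\xi_0 .
\]
Since $R_0$ is finite a.e., $R_M\to0$ a.e.
\end{proof}

\subsection{Shearlet systems}

Fix an integer $a\ge2$, positive numbers $b_j$ and integers $\kappa_j\ge0$ such that
\begin{equation}\label{eq:param}
b_j\to\infty,\qquad s_j:=a^j/b_j\to\infty,\qquad \kappa_j/s_j\to1\qquad (j\to+\infty).
\end{equation}
Fix also $\Gamma=c_1\Z\times c_2\Z$ with $c_1,c_2>0$, and two arbitrary lattices $\Gamma_0,\Gamma'$. Let $E(x_1,x_2)=(x_2,x_1)$ and
\[
\psi_{j,k,\gamma}(x)=(a^jb_j)^{1/2}\,\psi\big(a^jx_1+kb_jx_2-\gamma_1,\ b_jx_2-\gamma_2\big).
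\]

\begin{definition}\label{def:system}
A \emph{cone-adapted shearlet system} with generators $\Phi=(\phi^l)$, $\Psi=(\psi^l)$, $\Theta=(\theta^l)$ in $L^2(\R^2)$, $1\le l\le L$, consists of
\begin{itemize}
\item the low-pass families $\{\phi^l(\cdot-\gamma)\}_{\gamma\in\Gamma_0}$;
\item the horizontal families $\{\psi^l_{j,k,\gamma}\}_{\gamma\in\Gamma}$, for $j\ge0$ and $|k|\le\kappa_j$;
\item the vertical families $\{\theta^l_{j,k,\gamma}\circ E\}_{\gamma\in\Gamma}$, for $j\ge0$ and $|k|\le\kappa_j$;
\item possibly, for each $j\ge0$, a uniformly bounded number of boundary families $\{\beta_{j,k,\gamma}\}_{\gamma\in\Gamma'}$ or $\{\beta_{j,k,\gamma}\circ E\}_{\gamma\in\Gamma'}$, with $k=O(s_j)$.
\end{itemize}
Each boundary family may have its own generator $\beta$, provided that $|\wh\beta|\le\rho$ for one function $\rho$ with
\begin{equation}\label{eq:adm}
\int_{\R^2}\rho(\zeta)^2(1+\zeta_1^{-2})\,d\zeta<\infty .
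\end{equation}
Two systems are \emph{of the same type} if they differ only in their generators.
\end{definition}

An isotropic dilation preserves this class. We may and do assume that $\Gamma=\Z\times c\Z$.

\subsection{Slices of a compactly supported generator}

For $\psi\in L^2(\R^2)$ supported in $[-r,r]^2$, let
\[
g(\zeta,y)=\int_\R\psi(x,y)e^{-2\pi i\zeta x}dx,\qquad W(\zeta,y)=\sum_{m\in\Z}|g(\zeta,cm+y)|^2 .
\]
For a.e.\ $y$ the function $g(\cdot,y)$ is entire of exponential type at most $2\pi r$.

Let $U$ be the unitary operator on $L^2(\R^2)$ given by $Uf(\xi,t)=|\xi|^{-1/2}\mathcal F_1f(\xi,t/\xi)$, where $\mathcal F_1$ is the Fourier transform in the first variable. It turns shears into modulations. Indeed, for $\gamma=(n,-cm)$ a change of variables gives
\begin{equation}\label{eq:U}
\begin{gathered}
U\psi_{j,k,\gamma}(\xi,t)=(a^js_j)^{-1/2}\,e^{2\pi i(kt/s_j-n\xi/a^j)}\,F_{j,m}(\xi,t),\\
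F_{j,m}(\xi,t)=a^{j/2}|\xi|^{-1/2}\,g(a^{-j}\xi,\ cm+b_jt/\xi).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:slices}
Let $\psi\in L^2(\R^2)$ be supported in $[-r,r]^2$, and let the system $\{\psi(x_1+kx_2-\gamma_1,x_2-\gamma_2)\}_{k\in\Z,\gamma\in\Gamma}$ be Bessel with bound $B$. Then there is $C=C(r,c,B)$ such that, for a.e.\ $y$,
\begin{equation}\label{eq:strip}
|g(\zeta,y)|\le C|\zeta|\qquad\text{whenever }|\operatorname{Im}\zeta|<1,
\end{equation}
and such that for all $\delta>0$, $X\ge1$ and $\nu\in\Z$
\begin{equation}\label{eq:mean}
\frac1\delta\int_{-\delta}^{\delta}\int_{-X}^{X}a^\nu\,W(a^{-\nu}\xi,y)\,d\xi\,dy\le CX^3a^{-|\nu|}.
\end{equation}
\end{lemma}

\begin{proof}
As in (\ref{eq:U}), $U$ maps the system onto the $\Z^2$-modulates of the functions $F_m(\xi,t)=|\xi|^{-1/2}g(\xi,cm+t/\xi)$. By Lemma \ref{lem:test},
\begin{equation}\label{eq:bracket}
\sum_{\lambda\in\Z^2}|F_m((\xi,t)+\lambda)|^2\le B\qquad\text{a.e.}
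\end{equation}
In particular, for a.e.\ $y$ we have $|g(\xi,y)|^2\le B|\xi|$ on $\R$. So $e(\zeta)=g(\zeta,y)/\zeta$ is entire of type at most $2\pi r$, and $|e(\xi)|^2\le B/|\xi|$. Let $|e|$ attain its maximum $K$ over $\R$ at $\xi_0$. By Bernstein's inequality $|e'|\le2\pi rK$ on $\R$, so $|e|\ge K/2$ at both points $\xi_0\pm(4\pi r)^{-1}$. One of them has modulus at least $(4\pi r)^{-1}$, whence $K^2\le16\pi rB$. The Phragm\'en--Lindel\"of bound $|e(\zeta)|\le Ke^{2\pi r|\operatorname{Im}\zeta|}$ gives (\ref{eq:strip}).

The sum defining $W$ has boundedly many nonzero terms. Hence $W(\xi,y)\le C\xi^2$, which gives (\ref{eq:mean}) for $\nu\ge0$.

Next keep only $\lambda\in\Z\times\{0\}$ in (\ref{eq:bracket}), and integrate over $0\le\xi\le1$ and $|t|\le\delta Z$. With $t=\xi y$ we get
\[
\iint_{|\xi y|\le\delta Z}|g(\xi,cm+y)|^2d\xi\,dy\le2B\delta Z .
\]
Thus $\int_{-\delta}^\delta\int_{-Z}^ZW\,d\xi\,dy\le C\delta Z$ for all $Z>0$. For $\delta\le c$ this holds because boundedly many $m$ contribute, and for $\delta>c$ it follows from the periodicity of $W$ in $y$. The choice $Z=a^{-\nu}X$ gives (\ref{eq:mean}) for $\nu<0$.
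\end{proof}

\section{An obstruction on the line}

In this section $p_\nu,q_\nu:\R\to\C^d$, $\nu\in\Z$, are measurable functions, and
\[
k_\nu(\xi,\eta)=a^\nu\big\langle q_\nu(a^{-\nu}\eta),\,p_\nu(a^{-\nu}\xi)\big\rangle_{\C^d}.
\]
We consider two conditions. The first is that for every $X>0$
\begin{equation}\label{eq:H1}
\sum_{\nu<0}\int_{-X}^Xa^\nu\big(|p_\nu(a^{-\nu}\xi)|^2+|q_\nu(a^{-\nu}\xi)|^2\big)d\xi<\infty .
\end{equation}
The second is that for every $n\in\Z[1/a]=\bigcup_\nu a^\nu\Z$
\begin{equation}\label{eq:H2}
\sum_{\nu:\ n\in a^\nu\Z}k_\nu(\xi,\xi+n)=|\xi|\,\delta_{n,0}\qquad\text{for a.e. }\xi\text{ with }\xi(\xi+n)>0 .
\end{equation}

\subsection{Rank of the coarse scales}

Let $I$ be a bounded interval that does not contain $0$. For $\nu\le0$ define the finite, possibly empty, matrices
\[
V_\nu(\xi)=\Big(\sum_{\mu<\nu}k_\mu(x,x')\Big)_{x,x'\in(\xi+a^\nu\Z)\cap I}.
\]
Under (\ref{eq:H1}) they are defined for a.e.\ $\xi$, and they are $a^\nu$-periodic in $\xi$.

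\begin{lemma}\label{lem:rank}
If (\ref{eq:H1}) and (\ref{eq:H2}) hold, then $\displaystyle\int_0^1\rank V_0(\xi)\,d\xi\le\frac{d}{a-1}$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Let $N_\nu(\xi)$ be the number of singular values of $V_\nu(\xi)$ that exceed $\epsilon$, and let $\mathcal N_\nu=\int_0^{a^\nu}N_\nu(\xi)\,d\xi$.

For $\nu<0$, add to $V_\nu(\xi)$ the matrix $(k_\nu(x,x'))$, which has rank at most $d$. If $x'-x\in a^\nu\Z\setminus a^{\nu+1}\Z$, the resulting entry $\sum_{\mu\le\nu}k_\mu(x,x')$ vanishes by (\ref{eq:H2}). So the sum of the two matrices is block diagonal, with blocks $V_{\nu+1}(\xi+ua^\nu)$ for $u=0,\dots,a-1$. A perturbation of rank $d$ changes the number of singular values above $\epsilon$ by at most $d$. Hence
\[
\sum_{u=0}^{a-1}N_{\nu+1}(\xi+ua^\nu)\le N_\nu(\xi)+d,
\]
and integration over $[0,a^\nu]$ gives $\mathcal N_{\nu+1}\le\mathcal N_\nu+da^\nu$.

On the other hand, $\epsilon N_\nu(\xi)$ is at most the trace norm of $V_\nu(\xi)$. The trace norm of $(k_\mu(x,x'))$ is at most $\sum_xa^\mu(|p_\mu(a^{-\mu}x)|^2+|q_\mu(a^{-\mu}x)|^2)$. Therefore
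\[
\epsilon\,\mathcal N_\nu\le\sum_{\mu<\nu}\int_Ia^\mu\big(|p_\mu(a^{-\mu}x)|^2+|q_\mu(a^{-\mu}x)|^2\big)dx,
\]
which tends to $0$ as $\nu\to-\infty$ by (\ref{eq:H1}). It follows that $\mathcal N_0\le d\sum_{\nu<0}a^\nu=d/(a-1)$. Now let $\epsilon\to0$.
\end{proof}

\subsection{Analytic continuation}

\begin{proposition}\label{prop:line}
Suppose that the functions $p_\nu,q_\nu$ extend holomorphically to a strip $|\operatorname{Im}\zeta|<\tau$, and satisfy there $|p_\nu(\zeta)|+|q_\nu(\zeta)|\le C|\zeta|$ with $C$ independent of $\nu$. Then (\ref{eq:H1}) and (\ref{eq:H2}) cannot both hold.
\end{proposition}

\begin{proof}
Assume that they do, and let $N=2d+1$. For real $z$ define $N\times N$ matrices, with indices $0\le u,v<N$, by
\[
D(z)=\operatorname{diag}(z+u),\qquad G(z)_{u,v}=\sum_{\nu\ge0,\ v-u\in a^\nu\Z}k_\nu(z+u,z+v).
\]
Writing $\ol{p_\nu(\ol\zeta)}$ in place of $\ol{p_\nu(\zeta)}$ extends each term holomorphically to the strip. The term of index $\nu$ is $O(a^{-\nu})$ locally uniformly, so $G$ is holomorphic there.

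Take $I=(0,N)$. For $0<z<1$ we have $(z+\Z)\cap I=\{z,\dots,z+N-1\}$, and (\ref{eq:H2}) says that $V_0(z)=D(z)-G(z)$ a.e. By Lemma \ref{lem:rank} this matrix has rank at most $d$ on a set of positive measure. Its minors of order $d+1$ are holomorphic, so they vanish identically. Thus
\[
\rank\big(D(z)-G(z)\big)\le d\qquad\forall\ z\in\R .
\]
Now take $I=(-N,0)$ and $-N<z<1-N$. This time $V_0(z)=-D(z)-G(z)$ a.e., and the same argument gives
\[
\rank\big(-D(z)-G(z)\big)\le d\qquad\forall\ z\in\R .
\]
Subtracting, we find $\rank 2D(z)\le2d<N$ for all real $z$. This is false for $z=1$.
\end{proof}

\section{Cone-adapted systems}

Throughout this section we assume the following.\vspace{1ex}\\
{\bf I)} Two cone-adapted systems of the same type are dual frames, with common Bessel bound $B$. Objects attached to the second system carry a tilde.\\
{\bf II)} From \S\ref{sec:test} on, all functions in $\Psi$ and $\wt\Psi$ are supported in $[-r,r]^2$.\vspace{1ex}

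Both systems have the form (\ref{eq:gsi}). Let
\[
M_{j,k}\,\xi=\big(a^{-j}\xi_1,\ b_j^{-1}\xi_2-ka^{-j}\xi_1\big),\qquad \det M_{j,k}=s_j\,a^{-2j}.
\]
For a family $P$ of scale $j$ and shear $k$, put $M_P=M_{j,k}E$ if its variables are exchanged, and $M_P=M_{j,k}$ otherwise. A horizontal family has
\[
F_P=c^{-1/2}\,\wh{\psi^l}\circ M_P,\qquad\Lambda_P=M_P^{-1}(\Z\times c^{-1}\Z).
\]
The same holds for vertical families with $\theta^l$ in place of $\psi^l$, and for boundary families with $\beta$ and $\Gamma'$ in place of $\psi^l$ and $\Gamma$.

Since $\|M_P\|=O(1/b_j)\to0$, the union of all the lattices $\Lambda_P$ is locally finite. So Lemma \ref{lem:test} applies with $\PP_0=\PP$. Splitting $t_\alpha$ into its low-pass, horizontal, vertical and boundary parts, we get
\begin{equation}\label{eq:split}
t^0_\alpha+t^h_\alpha+t^v_\alpha+t^b_\alpha=\delta_{\alpha,0}\qquad\text{a.e.}
\end{equation}

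\subsection{Separation of the cones}

We study (\ref{eq:split}) on the squares $\Omega_J=[-Xa^J,Xa^J]^2$, with $X\ge1$ fixed and $J\to\infty$. Scales will always be written as $j=J+\nu$, and constants may depend on $X$.

\begin{lemma}\label{lem:adm}
If $\psi$ belongs to $\Psi$, $\Theta$, $\wt\Psi$ or $\wt\Theta$, then $\int|\wh\psi(\zeta)|^2\zeta_1^{-2}d\zeta<\infty$.
\end{lemma}

\begin{proof}
Take $X=1$ and integrate the first inequality of Lemma \ref{lem:test} over $\Omega_J$. This gives
\[
\sum_{\nu\ge-J}\frac{a^{2\nu}}{s_j}\sum_{|k|\le\kappa_j}\int_{M_{j,k}\Omega_J}|\wh\psi|^2\le4cB .
\]
For $|k|\le s_j/2$, the set $M_{j,k}\Omega_J$ contains the rectangle $|\zeta_1|\le a^{-\nu}$, $|\zeta_2|\le a^{-\nu}s_j/2$. Letting $J\to\infty$, Fatou's lemma yields
\[
\sum_{\nu\in\Z}a^{2\nu}\int_{|\zeta_1|\le a^{-\nu}}|\wh\psi|^2\le4cB .
\]
The sum of $a^{2\nu}$ over those $\nu$ with $|\zeta_1|\le a^{-\nu}$ is comparable to $\zeta_1^{-2}$.
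\end{proof}

We can therefore choose one function $\rho$ satisfying (\ref{eq:adm}) that dominates the Fourier transforms of all the generators of both systems, except the low-pass ones. Put
\[
e_\nu=a^{2\nu}\int_{|\zeta_1|\le Xa^{-\nu}}\rho^2,\qquad w(\mu)=\int_{\R^2}\rho(\zeta)\rho(\zeta+\mu)\,d\zeta .
\]
The function $w$ is bounded and vanishes at infinity. By (\ref{eq:adm}) and the bound $e_\nu\le a^{2\nu}\|\rho\|_2^2$,
\begin{equation}\label{eq:enu}
\sum_{\nu\in\Z}(1+a^{-\nu})\,e_\nu<\infty .
\end{equation}
For any family $P$ of scale $j=J+\nu$ and any $\alpha$, the substitution $\zeta=M_P\xi$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:oneterm}
a^{-2J}\!\!\int_{\Omega_J\cap(\Omega_J-\alpha)}\!\!|F_P(\xi)\wt F_P(\xi+\alpha)|\,d\xi\le\frac C{s_j}\min\big\{e_\nu,\ a^{2\nu}w(M_P\alpha)\big\}.
\end{equation}

The next result says that, at high frequencies, the horizontal families behave like the projection onto the cone $\mathcal C=\{|\xi_2|<|\xi_1|\}$.

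\begin{proposition}\label{prop:separation}
For every $X\ge1$ and $n\in\R$, as $J\to\infty$,
\begin{align*}
i.&\quad a^{-2J}\int_{\Omega_J}|t^h_0-\one_{\mathcal C}|\to0,\\
ii.&\quad a^{-2J}\sum_{\alpha\ne0,\ \alpha_1=a^Jn}\ \int_{\Omega_J\cap(\Omega_J-\alpha)}|t^h_\alpha|\to0 .
\end{align*}
\end{proposition}

\begin{proof}
$i.$ Fix $\eta>0$ and let $\Omega_J^+=\{\xi\in\Omega_J:|\xi_2|\ge|\xi_1|+\eta a^J\}$. By (\ref{eq:oneterm}), the $O(s_j)$ horizontal families of scale $J+\nu$ contribute at most $Ce_\nu$ to $a^{-2J}\int_{\Omega_J^+}|t_0^h|$. For fixed $\nu$ and large $J$, if $\xi\in\Omega_J^+$ and $|k|\le\kappa_j$, then
\[
|(M_{j,k}\xi)_2|=b_j^{-1}\Big|\xi_2-\frac k{s_j}\xi_1\Big|\ge\frac\eta2\,a^{-\nu}s_j\to\infty .
\]
Since $\rho\in L^2$, the contribution of each fixed $\nu$ tends to $0$. By (\ref{eq:enu}) and dominated convergence, $a^{-2J}\int_{\Omega_J^+}|t_0^h|\to0$.

By symmetry, $a^{-2J}\int_{E\Omega_J^+}|t_0^v|\to0$. Also $t_0^0\in L^1$, and
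\[
a^{-2J}\int_{\Omega_J}|t_0^b|\le C\sum_{\nu\ge-J}e_\nu/s_{J+\nu}\to0 .
\]
So (\ref{eq:split}) gives $a^{-2J}\int_{E\Omega_J^+}|t_0^h-1|\to0$. The rest of $\Omega_J$ has measure $O(\eta a^{2J})$, and $|t_0^h|\le B$ by Lemma \ref{lem:test}. As $\eta$ is arbitrary, $i.$ follows.

$ii.$ By (\ref{eq:split}) we may replace $t^h_\alpha$ by $t^0_\alpha+t^v_\alpha+t^b_\alpha$. Only points $\alpha$ of the segment $\Sigma_J=\{a^Jn\}\times[-2Xa^J,2Xa^J]$ contribute. This segment contains $O(a^J)$ points of the dual of $\Gamma_0$, and $\|t^0_\alpha\|_1\le C$. So the low-pass part is $O(a^{-J})$.

Let $\mathcal Z$ be the set of pairs $(P,\alpha)$, where $P$ is a vertical or boundary family of scale $j=J+\nu$ and $0\ne\alpha\in\Lambda_P\cap\Sigma_J$. We claim that
\begin{itemize}
\item[(a)] $\sharp\mathcal Z\le C(1+a^{-\nu})s_j$;
\item[(b)] for fixed $\nu$ and $T$, the number of pairs in $\mathcal Z$ with $|M_P\alpha|\le T$ stays bounded as $J\to\infty$.
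\end{itemize}
For a boundary family, $\mu=M_P\alpha$ is a point of the dual of $\Gamma'$ on the segment $M_P\Sigma_J$, whose length is $O(a^{-\nu}s_j)$. There are boundedly many such families of scale $j$, so both claims hold for them. For a vertical family of shear $k$, the point $\mu=M_P\alpha\in\Z\times c^{-1}\Z$ satisfies
\[
|\mu_1|\le2Xa^{-\nu},\qquad \mu_2=na^{-\nu}s_j-k\mu_1 .
\]
So each of the $O(s_j)$ vertical families occurs in $O(1+a^{-\nu})$ pairs, which proves (a). If $\mu_1\ne0$, then $\mu$ determines $k$. If $\mu_1=0$, then $n\ne0$ because $\alpha\ne0$, and $|\mu_2|\to\infty$ with $J$. This proves (b).

By (\ref{eq:oneterm}) and (a), the scale $J+\nu$ contributes at most $C(1+a^{-\nu})e_\nu$. For fixed $\nu$, (\ref{eq:oneterm}), (a) and (b) show that the upper limit of this contribution is at most $C_\nu\sup_{|\mu|>T}w(\mu)$ for every $T$, hence zero. We conclude by (\ref{eq:enu}) and dominated convergence.
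\end{proof}

\subsection{Testing near a line}\label{sec:test}

Let $g^l,\wt g^l$ be the partial Fourier transforms of $\psi^l,\wt\psi^l$. Lemma \ref{lem:slices} applies to all of them. Indeed, undoing the dilation at scale $j$ shows that the system in that lemma, restricted to $|k|\le\kappa_j$, has Bessel bound $B$, and $\kappa_j\to\infty$. From now on $W$ denotes the sum of the corresponding $2L$ functions.

Fix a real even Schwartz function $\chi$ on $\R$ with $\wh\chi(0)=1$ and $\operatorname{supp}\wh\chi\subset[-1,1]$. We test the horizontal families on a copy of $\chi$ of width $\epsilon a^{-J}$ in the variable $x_2$. For $\epsilon>0$ and $n\in\Z[1/a]$, set
\[
H_{J,\epsilon}(\xi,n)=a^{-J}\!\!\sum_{\alpha:\ \alpha_1=a^Jn}\int_\R t^h_\alpha(a^J\xi,\omega)\,\wh\chi\Big(\frac{\epsilon\omega}{a^J}\Big)\,\wh\chi\Big(\frac{\epsilon(\omega+\alpha_2)}{a^J}\Big)d\omega .
\]
Proposition \ref{prop:separation}, applied with large $X\ge1/\epsilon$, gives
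\begin{equation}\label{eq:Hlimit}
\lim_{J\to\infty}H_{J,\epsilon}(\xi,n)=\delta_{n,0}\int_{-|\xi|}^{|\xi|}\wh\chi(\epsilon\omega)^2d\omega\qquad\text{in }L^1_{\rm loc}(\R).
\end{equation}

We now compute $H_{J,\epsilon}$ in terms of slices. With $j=J+\nu$ and $\delta_\nu=\epsilon a^\nu/s_j$, define vectors in $\ell^2$ by
\[
v_\nu(\xi,u)=\Big(\int_\R g^l(a^{-\nu}\xi,\ cm+\delta_\nu y)\,\chi(y)\,e^{2\pi iu\xi y}dy\Big)_{1\le l\le L,\ m\in\Z},
\]
and define $\wt v_\nu$ likewise. These vectors depend also on $J$ and $\epsilon$.

\begin{lemma}\label{lem:formula}
For a.e.\ $\xi\in\R$,
\begin{equation}\label{eq:Hformula}
H_{J,\epsilon}(\xi,n)=\sum_{\substack{\nu\ge-J\\ n\in a^\nu\Z}}\frac{a^\nu}{s_j}\sum_{|k|\le\kappa_j}\Big\langle\wt v_\nu\Big(\xi+n,\frac{\epsilon k}{s_j}\Big),\ v_\nu\Big(\xi,\frac{\epsilon k}{s_j}\Big)\Big\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Finitely many $\alpha$ contribute to $H_{J,\epsilon}$, and the series $t^h_\alpha$ converge boundedly by Lemma \ref{lem:test}. So we may treat one family $(l,j,k)$ at a time. Its lattice contains points with $\alpha_1=a^Jn$ exactly when $n\in a^\nu\Z$. These points have $\alpha_2=b_j(\mu+ka^{-\nu}n)$ with $\mu\in c^{-1}\Z$. Let
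\[
Y(z)=\wh{\psi^l}(a^{-\nu}\xi,z)\,\wh\chi\big(\delta_\nu z+\epsilon k\xi/s_j\big),
\]
and define $\wt Y$ in the same way with $\wt\psi^l$ and $\xi+n$. Both functions are bounded and compactly supported. After the substitution $\omega=b_j(z+ka^{-\nu}\xi)$, the contribution of the family becomes
\[
\frac{a^{-J}b_j}{c}\sum_{\mu\in c^{-1}\Z}\int_\R\ol{Y(z)}\,\wt Y(z+\mu)\,dz=\frac{a^\nu}{s_j}\sum_{m\in\Z}\ol{Y^\vee(cm)}\ \wt Y^\vee(cm).
\]
Here $Y^\vee$ is the inverse Fourier transform, and we used Parseval's identity for the $c^{-1}$-periodizations of $Y$ and $\wt Y$. By the convolution theorem, $Y^\vee(cm)$ is the $(l,m)$ coordinate of $v_\nu(\xi,\epsilon k/s_j)$, and similarly for $\wt Y$.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{theo:main}
Let two cone-adapted shearlet systems of the same type, with generators $\Phi,\Psi,\Theta$ and $\wt\Phi,\wt\Psi,\wt\Theta$, be dual frames of $L^2(\R^2)$. Then each of the sets $\Psi\cup\wt\Psi$ and $\Theta\cup\wt\Theta$ contains a function that is not compactly supported.

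In particular, no cone-adapted shearlet system with compactly supported generators is a tight frame of $L^2(\R^2)$.
\end{theorem}

\begin{proof}
By the symmetry $E$, it is enough to derive a contradiction from I) and II). We construct functions $p_\nu,q_\nu$ that violate Proposition \ref{prop:line}.

The set $\Z[1/a]$ is countable. So by (\ref{eq:Hlimit}) there is a sequence of pairs $(J,\epsilon)$, with $J\to\infty$ and $\epsilon\to0$, along which
\begin{equation}\label{eq:diag}
H_{J,\epsilon}(\xi,n)\to2|\xi|\,\delta_{n,0}\quad\text{in }L^1_{\rm loc}(\R),\qquad\forall\ n\in\Z[1/a].
\end{equation}
All limits below are taken along this sequence. Note that $\delta_\nu\to0$ for each $\nu$.

Let $d$ be the number of pairs $(l,m)$ with $|cm|\le r+1$. By (\ref{eq:strip}), the $\C^d$-valued holomorphic functions
\[
\zeta\mapsto\Big(\int_\R g^l(\zeta,cm+\delta_\nu y)\chi(y)\,dy\Big)_{1\le l\le L,\ |cm|\le r+1}
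\]
are bounded by $C|\zeta|$ on $|\operatorname{Im}\zeta|<1$. By Montel's theorem and a diagonal argument, we may assume that for every $\nu$ they converge locally uniformly to a function $p_\nu$. We obtain $q_\nu$ from $\wt g^l$ in the same way. These limits satisfy the hypothesis of Proposition \ref{prop:line}.

We first find the limit of each term of (\ref{eq:Hformula}). Fix $\nu$, let $\xi$ stay bounded, and let $u=\epsilon k/s_j=O(\epsilon)$. The vectors $(g^l(a^{-\nu}\xi,cm+y))_{l,m}$ are bounded in $\ell^2$, uniformly in $y$. By Minkowski's inequality, deleting the factor $e^{2\pi iu\xi y}$ changes $v_\nu(\xi,u)$ by $O(\epsilon)$. Deleting the coordinates with $|cm|>r+1$ changes it by $O\big(\int_{|\delta_\nu y|>1}|\chi|\big)$. Both errors tend to $0$. Hence $v_\nu(\xi,u)\to p_\nu(a^{-\nu}\xi)$, and likewise $\wt v_\nu(\xi,u)\to q_\nu(a^{-\nu}\xi)$, uniformly in $k$ and locally uniformly in $\xi$. Since $(2\kappa_j+1)/s_j\to2$, the term of index $\nu$ in (\ref{eq:Hformula}) tends locally uniformly to $2k_\nu(\xi,\xi+n)$.

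We next dominate these terms. For every $u$, the Cauchy--Schwarz inequality gives
\[
|v_\nu(\xi,u)|^2+|\wt v_\nu(\xi,u)|^2\le\|\chi\|_1\int_\R W(a^{-\nu}\xi,\delta_\nu y)\,|\chi(y)|\,dy .
\]
We have $|\chi|\le C\sum_{N\ge0}4^{-N}\one_{[-2^N,2^N]}$. So (\ref{eq:mean}), used with $\delta=2^N\delta_\nu$, yields
\begin{equation}\label{eq:dom}
\int_{-X}^Xa^\nu\big(|v_\nu(\xi,u)|^2+|\wt v_\nu(\xi,u)|^2\big)d\xi\le CX^3a^{-|\nu|},
\end{equation}
with $C$ independent of $J$, $\epsilon$, $u$ and $\nu$.

In the limit, (\ref{eq:dom}) gives (\ref{eq:H1}). It also shows that on each bounded interval the term of index $\nu$ in (\ref{eq:Hformula}) has $L^1$ norm $O(a^{-|\nu|})$. We may therefore pass to the limit in (\ref{eq:Hformula}) term by term. Comparing with (\ref{eq:diag}) we obtain (\ref{eq:H2}), which contradicts Proposition \ref{prop:line}.
\end{proof}

\begin{corollary}\label{cor:gap}
Fix the parameters (\ref{eq:param}), the lattices, $L$ and $r$. There is $\lambda>1$ such that every cone-adapted shearlet frame without boundary families, whose generators are supported in $[-r,r]^2$, has frame bounds satisfying $B/A\ge\lambda$.
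\end{corollary}

\begin{proof}
Otherwise there is a sequence of such frames with both bounds tending to $1$. Their generators are bounded in $L^2$. Along a subsequence they converge weakly, and their Fourier transforms converge locally uniformly.

Let $\wh f$ be bounded and compactly supported. By (\ref{eq:period}), the contribution of each family to $\sum_\iota|\langle f,\sigma_\iota\rangle|^2$ converges along the subsequence. For $j$ larger than a number depending only on $f$, only the term $\lambda=0$ occurs in (\ref{eq:period}). By (\ref{eq:strip}), the shearlet generators satisfy $|\wh\psi(\zeta)|\le C|\zeta_1|$ uniformly. So scale $j$ contributes $O(s_ja^{-2j})=O(a^{-j})$, uniformly along the sequence. Thus the limit system satisfies Parseval's identity on a dense subspace, and hence it is a Parseval frame. This contradicts Theorem \ref{theo:main}.
\end{proof}

\subsection{Examples}

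Condition (\ref{eq:param}) holds, with $\kappa_j=\lceil s_j\rceil$, for the parabolic scalings
\[
(a,b_j)=(2,2^{j/2}),\qquad(2,2^{\lfloor j/2\rfloor}),\qquad(4,2^j),
\]
and also for $(a,b_j)=(2,2^{\alpha j})$ with $0<\alpha<1$. The first choice, without boundary families, gives the usual compactly supported systems of \cite{KKL} and \cite{KL}.

Once compact support is dropped, Definition \ref{def:system} does contain Parseval frames. The following is the simplest form of the construction in \cite{GKL}.

\begin{example}
Let $a=4$, $b_j=2^j$, $\kappa_j=2^j-1$, $L=1$, and let all three lattices be $\Z^2$. Let $\wh\phi$ be the indicator of $[-\frac18,\frac18]^2$, and let $\wh\psi=\wh\theta$ be the indicator of
\[
T=\{\tfrac18<|\zeta_1|\le\tfrac12,\ |\zeta_2|\le\tfrac12|\zeta_1|\}.
\]
In each cone add boundary families with $k=\pm2^j$, where $\wh\beta$ is the indicator of $T\cap\{\pm\zeta_2/\zeta_1\le0\}$. Each family is a Parseval frame for the functions with spectrum in the support of $F_P$, and these supports tile $\R^2$. So the system is a Parseval frame.
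\end{example}

\section{Regular shearlet systems}

Let now $b_j$ be given for all $j\in\Z$. We assume that $s_j\to\infty$ as $j\to+\infty$, and that $b_j$ and $s_j$ are bounded for $j\le0$. This holds for all the scalings listed above. The regular system generated by $\Psi=(\psi^l)$ is
\[
\mathcal S(\Psi)=\{\psi^l_{j,k,\gamma}\ :\ 1\le l\le L,\ j,k\in\Z,\ \gamma\in\Gamma\}.
\]
It has infinitely many shears at each scale, so the argument of \S\ref{sec:test} is not available. We restrict to the line directly, under the following hypothesis.

\begin{definition}
A function $\psi\in L^1(\R^2)$ has \emph{upper traces} if for each $m\in\Z$ there is $h_m\in L^1(\R)$ such that
\[
\lim_{\delta\to0^+}\frac1\delta\int_0^\delta\int_\R|\psi(x,cm+y)-h_m(x)|\,dx\,dy=0 .
\]
\end{definition}

A compactly supported function has upper traces if it is continuous, or of bounded variation, or in a Sobolev space $H^s(\R^2)$ with $s>\frac12$.

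\begin{theorem}\label{theo:regular}
Let $\Psi$ and $\wt\Psi$ consist of compactly supported functions in $L^2(\R^2)$, and let those in $\wt\Psi$ have upper traces. Then $\mathcal S(\Psi)$ and $\mathcal S(\wt\Psi)$ are not dual frames. In particular, $\mathcal S(\wt\Psi)$ is not a tight frame.
\end{theorem}

\begin{proof}
Suppose that they are dual frames, with generators supported in $[-r,r]^2$. Lemma \ref{lem:slices} applies, and we use $g^l$, $\wt g^l$ and $W$ as in \S\ref{sec:test}. By (\ref{eq:U}), the images of the two systems under $U$ are the Fourier transforms of systems (\ref{eq:gsi}), with $P=(l,j,m)$, $\Lambda_P=a^j\Z\times s_j\Z$ and $F_P=F^l_{j,m}$.

We check the hypotheses of Lemma \ref{lem:test} for $\PP_M=\{j\ge-M\}$. The union of the corresponding lattices is locally finite. For $j<0$ we have the counting estimate $\sharp(\Lambda_P\cap\Ball(0,1))\le C/(a^js_j)$, which plays the role of Property X in \cite{BHM}. On the set $\Omega=\{X^{-1}\le|\xi|\le X,\ |t|\le X\}$, the substitution $\zeta=a^{-j}\xi$, $y=b_jt/\xi$ gives
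\[
\int_\Omega R_0\le C\sum_{j<0}\int_{a^{-j}/X\le|\zeta|\le a^{-j}X}\ \int_{|y|\le CX^2}W(\zeta,y)\,dy\,d\zeta .
\]
This is finite, because the ranges of $\zeta$ have bounded overlap and the generators are in $L^2$. So (\ref{eq:talpha}) holds. Take $\alpha=(n,0)$ with $n\in\Z[1/a]$, and put $t=\xi y$ and $\eta=\xi+n$. For a.e.\ $(\xi,y)$ we obtain
\begin{equation}\label{eq:row}
\sum_{j:\ n\in a^j\Z}a^j\sum_{l,m}\ol{g^l(a^{-j}\xi,\,cm+b_jy)}\ \wt g^l\Big(a^{-j}\eta,\,cm+b_j\frac\xi\eta y\Big)=|\xi|\,\delta_{n,0}.
\end{equation}

By (\ref{eq:strip}) and Montel's theorem, there is a sequence $\delta\to0^+$ along which, for every $j$, the functions
\[
\zeta\mapsto\Big(\frac1\delta\int_0^\delta g^l(\zeta,cm+b_jy)\,dy\Big)_{1\le l\le L,\ |cm|\le r+1}
\]
converge locally uniformly on $|\operatorname{Im}\zeta|<1$ to a limit $p_j$. The same averages of $\wt g^l$ converge to $q_j=(\wh{h^l_m})_{l,m}$, where $h^l_m$ are the traces of $\wt\psi^l$. These limits are bounded by $C|\zeta|$, and they satisfy (\ref{eq:H1}) by (\ref{eq:mean}).

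Now average (\ref{eq:row}) over $0<y<\delta$, for $\xi$ in a compact set $K$ on which $\xi\eta>0$. There $\xi/\eta$ lies between two positive constants. By (\ref{eq:mean}) and the Cauchy--Schwarz inequality, the term of index $j$ has norm $O(a^{-|j|})$ in $L^1(K)$, uniformly in $\delta$. For fixed $j$ and small $\delta$, only $|cm|\le r+1$ contributes. The factor $g^l$ is bounded, and the factor $\wt g^l$ converges in mean to $\wh{h^l_m}(a^{-j}\eta)$, uniformly on $K$. Hence the term of index $j$ tends to $k_j(\xi,\eta)$. This gives (\ref{eq:H2}), and contradicts Proposition \ref{prop:line}.
\end{proof}

\begin{remark}
We do not know whether the traces can be dispensed with in Theorem \ref{theo:regular}. Our results also say nothing about shearlets in $\R^3$. There the two shear parameters lead to the multiplier $\xi^2$ in place of $|\xi|$, and Proposition \ref{prop:line} has no analogue for an analytic multiplier.
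\end{remark}

\begin{thebibliography}{99}

\bibitem{Auscher} P. Auscher, Solution of two problems on wavelets. J. Geom. Anal. 5 (1995), 181--236.

\bibitem{BMM} L. Baggett, H. Medina, K. Merrill, Generalized multi-resolution analyses and a construction procedure for all wavelet sets in $\R^n$. J. Fourier Anal. Appl. 5 (1999), 563--573.

\bibitem{BHM} D. Barbieri, E. Hern\'andez, A. Mayeli, Calder\'on-type inequalities for affine frames. arXiv:1706.06518.

\bibitem{ChuiShi} C. K. Chui, X. Shi, Inequalities of Littlewood--Paley type for frames and wavelets. SIAM J. Math. Anal. 24 (1993), 263--277.

\bibitem{Daubechies} I. Daubechies, Orthonormal bases of compactly supported wavelets. Comm. Pure Appl. Math. 41 (1988), 909--996.

\bibitem{Grohs} P. Grohs, Continuous shearlet tight frames. J. Fourier Anal. Appl. 17 (2011), 506--518.

\bibitem{GKL} K. Guo, G. Kutyniok, D. Labate, Sparse multidimensional representations using anisotropic dilation and shear operators. In: Wavelets and Splines (Athens, GA, 2005), Nashboro Press, 2006, 189--201.

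\bibitem{GL} K. Guo, D. Labate, The construction of smooth Parseval frames of shearlets. Math. Model. Nat. Phenom. 8 (2013), 82--105.

\bibitem{HKS} B. Han, G. Kutyniok, Z. Shen, Adaptive multiresolution analysis structures and shearlet systems. SIAM J. Numer. Anal. 49 (2011), 1921--1946.

\bibitem{HLW} E. Hern\'andez, D. Labate, G. Weiss, A unified characterization of reproducing systems generated by a finite family, II. J. Geom. Anal. 12 (2002), 615--662.

\bibitem{Houska} R. Houska, The nonexistence of shearlet scaling functions. Appl. Comput. Harmon. Anal. 32 (2012), 28--44.

\bibitem{KKL} P. Kittipoom, G. Kutyniok, W.-Q Lim, Construction of compactly supported shearlet frames. Constr. Approx. 35 (2012), 21--72.

\bibitem{KLL} G. Kutyniok, J. Lemvig, W.-Q Lim, Compactly supported shearlets. In: Approximation Theory XIII (San Antonio, 2010), Springer, 2012, 163--186.

\bibitem{KL} G. Kutyniok, W.-Q Lim, Compactly supported shearlets are optimally sparse. J. Approx. Theory 163 (2011), 1564--1589.

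\bibitem{KLdual} G. Kutyniok, W.-Q Lim, Dualizable shearlet frames and sparse approximation. Constr. Approx. 44 (2016), 53--86.

\bibitem{Lemarie} P. G. Lemari\'e-Rieusset, Existence de ``fonction-p\`ere'' pour les ondelettes \`a support compact. C. R. Acad. Sci. Paris S\'er. I Math. 314 (1992), 17--19.

\bibitem{vVV} J. T. van Velthoven, F. Voigtlaender, Wavelet orthonormal bases for nonexpansive dilations. arXiv:2609.08746.

\end{thebibliography}

\end{document}
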